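\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\wE}{\widetilde{\mathcal{E}}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\card}{card}

\newtheorem{MainThm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness of the measure of maximal entropy]{Uniqueness of the measure of maximal entropy for geodesic flows without conjugate points: arbitrary fundamental groups and analytic three-manifolds}
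\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knieper proved that the geodesic flow of a closed manifold without conjugate points and with divergent geodesic rays has a unique measure of maximal entropy, provided the fundamental group is Gromov hyperbolic and residually finite and non-expansive measures do not have maximal entropy. We remove both assumptions on the fundamental group, in every dimension. Divergence is taken in its uniform form, which for hyperbolic groups is the same condition. For real-analytic three-manifolds with hyperbolic fundamental group we remove the assumption on entropy.
\end{abstract}

\maketitle

\section{Introduction}

By the variational principle, the topological entropy $\htop(\phi)$ of a continuous flow on a compact metric space is the supremum of the entropies $h_\mu(\phi)$ of its invariant probability measures. A measure attaining the supremum is a measure of maximal entropy (MME). We consider the geodesic flow $\phi^t:SM\to SM$ of a closed connected smooth Riemannian manifold $(M,g)$ without conjugate points, with $\dim M\ge2$. An MME exists by Newhouse's theorem \cite{New}. By the theorem of Freire and Ma\~n\'e \cite{FM}, $h=\htop(\phi)$ is the exponential growth rate of balls in the universal cover $\wM$.

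Parallel geodesics can destroy uniqueness, as in the product of a hyperbolic surface with a circle. For $v\in S\wM$ let $c_v$ be the geodesic with initial vector $v$, and put
$$
b_v(x)=\lim_{t\to\infty}\big(d(x,c_v(t))-t\big),\qquad F_v=b_v+b_{-v}\ge0 .
$$
The \emph{expansive set} $\EE\subset SM$ is the projection of the invariant Borel set
$$
\wE=\{v\in S\wM \mid F_v^{-1}(0)=c_v(\R)\}.
$$
An invariant probability measure is \emph{non-expansive} if it gives measure zero to $\EE$. The manifold has the \emph{divergence property} if $d(c_v(t),c_w(t))\to\infty$ for any two distinct vectors $v,w\in S\wM$ with the same footpoint. Geodesic rays \emph{diverge uniformly} if for all $R,\epsilon>0$ there is $T$ such that
$$
\angle_x(y,y')\le\epsilon\quad\text{whenever } d(y,y')\le R \text{ and } d(x,y)\ge T .
$$

Knieper \cite[Theorem 1]{Kn25} proved that the MME is unique if $M$ has the divergence property, $\pi_1(M)$ is Gromov hyperbolic and residually finite, and
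\begin{equation}\label{eq:gap}
h_\mu(\phi)<\htop(\phi)\quad\text{for all non-expansive measures }\mu .
\end{equation}
Our first result needs no assumption on the fundamental group.

\begin{MainThm}\label{thm:A}
Let $(M,g)$ be a closed smooth Riemannian manifold without conjugate points whose geodesic rays diverge uniformly. Then at most one ergodic measure of maximal entropy gives positive measure to $\EE$.

In particular, if \eqref{eq:gap} holds, then the geodesic flow has a unique measure of maximal entropy $\mu$, and $\mu(\EE)=1$.
\end{MainThm}

\begin{remark}\mbox{}
\begin{itemize}
\item If $\pi_1(M)$ is Gromov hyperbolic and the divergence property holds, then divergence is uniform and $\EE$ is the expansive set of \cite{Kn25} (Lemma \ref{lem:strip}). Under \eqref{eq:gap} the MME is then mixing and fully supported by \cite[Theorem 3.5]{Kn25}. So Theorem \ref{thm:A} extends Knieper's theorem. We make no claim about mixing or the support for other groups.
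\item Divergence is uniform in non-positive curvature, and more generally when the Green bundles are continuous \cite{Esc}. Rank one manifolds of non-positive curvature satisfy \eqref{eq:gap}, see \cite{BCFT}. Hence Theorem \ref{thm:A} also covers the uniqueness theorem of \cite{Kn98}, where the fundamental group need not be hyperbolic.
\end{itemize}
\end{remark}

Condition \eqref{eq:gap} holds for all non-flat surfaces without conjugate points \cite{CKW}, essentially because positive entropy then excludes zero Lyapunov exponents transverse to the flow. This reason disappears in dimension three. There we can dispense with \eqref{eq:gap} for analytic metrics.

\begin{MainThm}\label{thm:B}
Let $(M,g)$ be a closed real-analytic Riemannian three-manifold without conjugate points, with the divergence property and Gromov hyperbolic fundamental group. Then the geodesic flow has a unique measure of maximal entropy.
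\end{MainThm}

\begin{remark}
One would like Theorem \ref{thm:B} for smooth metrics in every dimension, and we have not been able to prove this. Our proof also does not decide whether the measure in Theorem \ref{thm:B} gives full weight to $\EE$.
\end{remark}

Before \cite{Kn25}, Climenhaga, Knieper and War \cite{CKW} proved uniqueness using a background metric of negative curvature and a uniform version of \eqref{eq:gap}. Mamani and Ruggiero \cite{MR} treated visibility manifolds without assuming residual finiteness. They require either the uniform entropy gap, or continuous Green bundles together with a hyperbolic closed geodesic. Wu \cite{Wu} obtained the Bernoulli property in these settings. In all these results the fundamental group is hyperbolic.

The proof of Theorem \ref{thm:A} uses no boundary at infinity. The positivity of $F_v$ around an expansive geodesic lets us glue geodesic segments by constrained minimization, as in Mather's construction of connecting orbits \cite{Mat}. We show that any two ergodic measures on $\EE$ can be connected in this way, and that two different MMEs would then produce too many elements of $\pi_1(M)$.

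For Theorem \ref{thm:B} we first show that all MMEs project to the Patterson--Sullivan class at infinity, adapting the counting argument of \cite{Kn98,Kn25}. Lemma \ref{lem:cone} is related to Arnaud's work on Green bundles \cite{Arn}. If typical endpoints are joined by more than one geodesic, planar topology gives each ergodic MME a product structure. This is a form of the invariance principle of \cite{Led,AV,TY}. We then show that the measure lives on analytic surfaces in the space of geodesics. This step is in the spirit of the regularity theorems of Journ\'e \cite{Jou} and de la Llave \cite{Lla}, and it uses templates as in \cite{TZ,EPZ}. Katok's closing argument \cite{Kat} applies on these surfaces. Two different MMEs would therefore give two freely homotopic closed geodesics, which analyticity forbids.

\section{Manifolds without conjugate points}

\subsection{Busemann functions and divergence}
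Write $M=\wM/\Gamma$, let $\pi$ be the footpoint projection, fix $o\in\wM$ and put $|\gamma|=d(o,\gamma o)$. The group $\Gamma$ is not virtually cyclic, since $M$ is closed and aspherical of dimension at least two. All geodesics of $\wM$ are minimizing, and $[x,y]$ denotes the segment from $x$ to $y$. The Hessian of $d(\cdot,y)$ is uniformly bounded outside $B(y,1)$ \cite{Ebe}. Hence the gradients of Busemann functions are uniformly Lipschitz, and the limit defining $b_v$ holds locally in $C^1$.

Uniform divergence gives, for all $R,\epsilon>0$, a number $T$ such that for every unit ball $B$
\begin{equation}\label{eq:div}
\osc_B\big(d(\cdot,y)-d(\cdot,y')\big)\le\epsilon\quad\text{if } d(y,y')\le R,\ d(B,y)\ge T .
\end{equation}
In particular, for sequences $s_k,t_k\to\infty$,
\begin{equation}\label{eq:same}
\sup_k d(c_v(s_k),c_w(t_k))<\infty\quad\Longrightarrow\quad b_v-b_w\text{ is constant}.
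\end{equation}

\subsection{Gromov hyperbolic fundamental groups}\label{sub:hyp}
In this subsection $\Gamma$ is hyperbolic and the divergence property holds. The flow on $S\wM$ is free and proper, so the space $\GG$ of oriented geodesics is a symplectic manifold. The endpoint map $P:\GG\to\partial^2\wM$, $P(c)=(c_-,c_+)$, is continuous and proper. The \emph{strip} of $c$ is $K(c)=P^{-1}(P(c))$. We put $\GG^\pm(\xi)=\{c\mid c_\pm=\xi\}$ and $v_\pm=(c_v)_\pm$.

\begin{lemma}\label{lem:strip}
Geodesic rays diverge uniformly, and $F_v^{-1}(0)$ is the union of the geodesics in $K(c_v)$. Each strip $K$ is connected, and each continuous map $K\to\R/\Z$ lifts to $\R$.
\end{lemma}
\begin{proof}
If uniform divergence failed, thin triangles and cocompactness would give two distinct rays from one point at bounded distance. By \eqref{eq:same}, the vectors $w$ with $w_+=v_+$ are exactly the values of $-\nabla b_v$. If $c_w\in K(c_v)$, then $F_v-F_w$ is constant, hence zero since both functions have minimum zero. Conversely, a critical point of $F_v$ lies on a geodesic of $K(c_v)$.

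The horosphere $H=b_{-v}^{-1}(0)$ is contractible because $\wM\cong H\times\R$. Hyperbolicity gives $F_v\ge2d(\cdot,c_v)-C$, so $F_v|_H$ is proper. At a critical point of $F_v|_H$ we have $\nabla b_v=\pm\nabla b_{-v}$. The plus sign is excluded by $v_+\ne v_-$, so all critical points are zeros. Thus $K(c_v)$ is identified with the intersection of the compact sets $H\cap\{F_v\le\epsilon\}$, each of which is a deformation retract of $H$. A continuous map from $K(c_v)$ to $\R/\Z$ extends to one of them, and the last assertion follows.
\end{proof}

Let $\nu$ be the Patterson--Sullivan measure based at $o$. We use the following facts \cite{Coo}, \cite[Theorem 1.4]{BF}, \cite[Section 3]{Kn25}. First, $\card\{\gamma\mid|\gamma|\le T\}\le Ce^{hT}$. Secondly, for large $R$ the shadow of $B(x,R)$ seen from $o$ has measure at least $e^{-hd(o,x)}/C$. Finally, $h>0$, the measure $\nu$ is quasi-invariant and has no atoms, and $\Gamma$ acts ergodically on $(\partial^2\wM,\nu\times\nu)$.

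\subsection{Closed geodesics of analytic metrics}
Minimum sets of displacement functions for analytic metrics without conjugate points were studied by Croke and Schroeder \cite{CS}. We need the following consequence of analyticity.

\begin{lemma}\label{lem:axis}
If $g$ is real-analytic and $\Gamma$ is hyperbolic, then each $\gamma\ne1$ preserves exactly one unoriented geodesic.
\end{lemma}
\begin{proof}
The function $d(x,\gamma x)$ is analytic and proper on $\wM/\langle\gamma\rangle$. Its critical points are the points of $\gamma$-invariant geodesics. They are all minima, since these geodesics are minimizing. Hence every sublevel set above the minimum is a deformation retract of $\wM/\langle\gamma\rangle$. The minimum set $Z$ is compact and analytic, so it is triangulable, and by continuity of \v Cech cohomology it has the homology of a circle. A compact real-analytic set of dimension $k$ has $H_k(Z;\Z/2)\ne0$ \cite{BH}. So $Z$ is a connected one-dimensional analytic set which is a disjoint union of closed geodesics. It is therefore a single one.
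\end{proof}

\section{Concatenation of expansive geodesics}

In this section geodesic rays diverge uniformly and $\Gamma$ is arbitrary.

\subsection{Gates}
Fix a small $\epsilon_0>0$ depending only on $M$.

\begin{definition}
A \emph{gate} is a triple $G=(v,r,\delta)$ with $v\in S\wM$ and $0<r,\delta\le\epsilon_0$, such that $F_v\ge10\delta$ on the boundary of the disc $D=\exp\{e\perp v\mid |e|\le r\}$. Let $B$ be the closed unit ball about $\pi v$. A point $y$ is \emph{$k$-ahead} of $G$ if
$$
d(y,B)\ge1\quad\text{and}\quad\osc_B\big(d(\cdot,y)-b_v\big)\le k\delta .
$$
It is \emph{$k$-behind} $G$ if the same holds with $b_{-v}$. We write $G\prec G'$ if every point of $B'$ is $3$-ahead of $G$ and every point of $B$ is $3$-behind $G'$.
\end{definition}

Every $v\in\wE$ belongs to gates with arbitrarily small $r$ and $\delta$.

\begin{lemma}\label{lem:gate}\mbox{}
\begin{enumerate}
\item If $x$ is $4$-behind and $y$ is $4$-ahead of $G$, then $[x,y]$ meets $D$, with tangent vector within $C(r+\sqrt\delta)$ of $v$.
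\item Let $G\prec G'$. A point $4$-ahead of $G'$ is $3$-ahead of $G$, and a point $4$-behind $G$ is $3$-behind $G'$. In particular $\prec$ is transitive.
\item For $v\in\wE$ and $\epsilon>0$ there is $T$ such that every segment from $B(c_v(-s),1)$ to $B(c_v(t),1)$ with $s,t\ge T$ has a tangent vector within $\epsilon$ of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The function $d(\cdot,y)-b_v$ has Lipschitz gradient and oscillation at most $4\delta$ on $B$, so its gradient on $D$ is $O(\sqrt\delta)$. Hence at each point of $D$ the direction to $y$ is within $C(r+\sqrt\delta)$ of $v$. The same holds for the direction away from $x$. The function $d(x,\cdot)+d(\cdot,y)$ exceeds its value at $\pi v$ by at least $2\delta$ on $\partial D$, so it has an interior minimum on $D$. There the two directions have the same component tangent to $D$ and point to the same side of $D$. They are therefore equal.

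(2) Let $y$ be $4$-ahead of $G'$. By (1), for $x\in B$,
$$
d(x,y)-b_v(x)=\min_{z\in D'}\big(d(x,z)-b_v(x)+d(z,y)\big).
$$
A minimum of functions of oscillation at most $3\delta$ has oscillation at most $3\delta$. The other assertion is symmetric.

(3) Apply (1) and \eqref{eq:div} to a small gate at $v$.
\end{proof}

\begin{lemma}\label{lem:section}
Let $\mu$ be ergodic with $\mu(\EE)=1$. There are a gate $G=(v,r,\delta)$, a number $T_0$ and a set $A\subset\wE$ of vectors near $v$ based on $D$, with the following properties. The set $A$ projects injectively to a cross-section of positive transverse measure, and
$$
w\in A,\quad \phi^tw\in\gamma A,\quad t\ge T_0\qquad\Longrightarrow\qquad G\prec\gamma G .
$$
\end{lemma}
\begin{proof}
By the theorems of Lusin and Egorov, $\wE$ contains a compact set of positive measure on which $w\mapsto b_{\pm w}$ is continuous and the limits defining $b_{\pm w}$ are uniform. Take $v$ in the support of the measure restricted to this set, and a gate $G$ at $v$. Let $A$ consist of the vectors of the set sufficiently near $v$, moved by the flow to $D$. For $w\in A$ and large $t$, both $b_{\pm w}-b_{\pm v}$ and $d(\cdot,c_w(\pm t))-b_{\pm w}$ have oscillation at most $\delta$ on $B$. By \eqref{eq:div}, the points within distance $2$ of $c_w(t)$ are $3$-ahead of $G$, and those within distance $2$ of $c_w(-t)$ are $3$-behind $G$, once $t\ge T_0$. Apply this to $w$ and to $\gamma^{-1}\phi^tw$.
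\end{proof}

\begin{proposition}\label{prop:connect}
Let $G_1,G_2$ be the gates given by Lemma \ref{lem:section} for two ergodic measures on $\EE$. Then $G_1\prec\alpha G_2$ for some $\alpha\in\Gamma$.
\end{proposition}
\begin{proof}
Choose typical vectors $w_i\in A_i$. By the ergodic theorem there are chains of translates
$$
\dots\prec G_{1,2}\prec G_{1,1}\prec G_1,\qquad G_2\prec G_{2,1}\prec G_{2,2}\prec\dots
$$
whose discs contain $c_{w_1}(-s_k)$ and $c_{w_2}(t_k)$ respectively. Here $s_k,t_k\to\infty$ and $s_k,t_k\le C_0k$.

We claim that $\nabla b_{w_2}$ is not $\Gamma$-invariant. Otherwise $\chi(\gamma)=b_{w_2}\circ\gamma-b_{w_2}$ is a homomorphism to $\R$, and each $\gamma c_{w_2}$ is an integral curve of $-\nabla b_{w_2}$. By \eqref{eq:div}, the point $x=\gamma\pi w_2$ is $4$-behind $G_{2,k}$ for large $k$. The segments $[x,c_{w_2}(t_l)]$ with $l>k$ then meet the disc of $G_{2,k}$, and so does their limit $\gamma c_{w_2}$. Comparing values of $b_{w_2}$ gives
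$$
d\big(\gamma c_{w_2}(t_k),c_{w_2}(t_k)\big)\le|\chi(\gamma)|+2\quad\text{for large }k .
$$
The set $\{|\chi|\le1\}$ is infinite because $\Gamma$ is not virtually cyclic. But the number of elements moving a point by at most $3$ is uniformly bounded. This proves the claim.

After translating $w_2$ and its chain, we may therefore assume that $b_{w_2}-b_{-w_1}$ is not constant. By \eqref{eq:same},
\begin{equation}\label{eq:apart}
d(c_{w_1}(-s),c_{w_2}(t))\to\infty\quad\text{as } s+t\to\infty,\ s,t\ge0 .
\end{equation}
Put $y_0=\pi w_1$, $y_m=c_{w_2}(2C_0(m-1))$ for $m\ge1$, and $R=2C_0+2+d(y_0,y_1)$. By \eqref{eq:apart} and \eqref{eq:div} there is $N$ such that the following holds for all $k\ge N$ and all $m$. If $y_m$ is $3$-ahead of $G_{1,k}$, then every point within distance $R$ of $y_m$ is $4$-ahead of $G_{1,k}$, and hence $3$-ahead of $G_{1,k+1}$.

By induction $y_m$ is $3$-ahead of $G_{1,N+m}$. The ball of $G_{2,k}$ lies within distance $R$ of some $y_m$ with $m\le k/2+1$. So its points are $3$-ahead of $G_{1,k}$ once $k\ge2N+4$. Symmetrically, the points of the ball of $G_{1,k}$ are $3$-behind $G_{2,k}$ for large $k$. Thus $G_{1,k}\prec G_{2,k}$.
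\end{proof}

\subsection{Poincar\'e series}
For $S\subset\Gamma$ put $\mathcal P_S(s)=\sum_{\gamma\in S}e^{-s|\gamma|}$. Throughout, $h<s<h+1$.

\begin{lemma}\label{lem:upper}
For a gate $G$, the set $S=\{\gamma\mid G\prec\gamma G\}$ satisfies $\mathcal P_S(s)\le C/(s-h)$.
\end{lemma}
\begin{proof}
We may take $o=\pi v$. Let $S_T=\{\gamma\in S\mid T\le|\gamma|<T+1\}$. For $\gamma_1,\dots,\gamma_k\in S_T$ the segment $[o,\gamma_1\cdots\gamma_ko]$ meets $\gamma_1D$. So the product determines $\gamma_1$ up to $C$ possibilities, with $C$ independent of $T$. By induction
$$
(\card S_T)^k\le C^k\card\{\gamma\mid|\gamma|\le k(T+1)\}.
$$
Letting $k\to\infty$ gives $\card S_T\le Ce^{h(T+1)}$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\mu$ be an ergodic MME with $\mu(\EE)=1$, and let $A$ be as in Lemma \ref{lem:section}. Let $S(A)$ be the set of $\gamma$ such that $\phi^tA$ meets $\gamma A$ for some $t\ge T_0$. Then $\mathcal P_{S(A)}(s)\ge c/(s-h)$ for some $c>0$ and all $s$ near $h$.
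\end{lemma}
\begin{proof}
Let $\bar t$ be the mean return time to the projection of $A$. By Abramov's formula the return map has entropy $h\bar t$. Put $q=s-h$, mark the returns independently with probability $q$, and induce on the marked returns. The formulas of Kac and Abramov show that the resulting system has mean return time $\bar t/q$ and entropy
$$
\frac{h\bar t-q\log q-(1-q)\log(1-q)}{q}\ \ge\ \frac{h\bar t}q+\log\frac1q .
$$
Let $\gamma$ be the random element such that the next marked return of $w\in A$ lies in $\gamma A$. Its values form a two-sided generator. Indeed, suppose that $w,w'\in A$ give the same sequence of elements. Then $F_w=F_{w'}$ by \eqref{eq:same}, so $w$ and $w'$ lie on the same geodesic. Hence $w=w'$, and the marks agree as well.

It follows that $H(\gamma)\ge h\bar t/q+\log(1/q)$, while $\mathbb E|\gamma|\le\bar t/q+C$. Summing over the values of $\gamma$, Jensen's inequality gives
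$$
\log\sum e^{-s|\gamma|}\ \ge\ H(\gamma)-s\,\mathbb E|\gamma|\ \ge\ \log\frac1q-\bar t-Cs .
$$
Apart from a fixed finite set, these values belong to $S(A)$.
\end{proof}

\section{Strips and the Patterson--Sullivan measure}\label{sec:strips}

We return to the setting of Subsection \ref{sub:hyp}. Let $\mu$ be an ergodic MME. Its lift to $S\wM$ has the form $\hat\mu\times dt$, where $\hat\mu$ is a $\Gamma$-ergodic Radon measure on $\GG$. Let $\mu_\omega$ be the conditional probability measure of $\hat\mu$ on the strip $P^{-1}(\omega)$.

For almost every $c$ we have the Oseledets splitting $T_c\GG=E^u\oplus E^0\oplus E^s$ by the sign of the exponent. The symplectic complement of $E^s$ is $E^0\oplus E^s$, and $\dim E^u=\dim E^s\ge1$ by Ruelle's inequality. The Pesin manifolds \cite{BP} project to leaves $W^u(c)\subset\GG^-(c_-)$ and $W^s(c)\subset\GG^+(c_+)$. We write $\mu^u$ for the conditional measures on unstable leaves, which are defined up to a factor.

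The map $f=\phi^\tau$ is ergodic for all but countably many $\tau>0$. For such $f$ we use two results of Ledrappier and Young \cite{LY}.
\begin{itemize}
\item Let $\QQ$ be a finite partition such that the $\epsilon$-neighbourhood of its boundary has measure $O(\epsilon)$. There is a measurable partition $\zeta$ subordinate to the unstable manifolds with $f^{-1}\zeta\ge\zeta\ge\QQ^-:=\bigvee_{i\ge1}f^i\QQ$ and $H(f^{-1}\zeta\mid\zeta)=h_\mu(f)$.
\item If $\dim E^u=1$, the pointwise dimension of $\mu^u$ is the entropy divided by the positive exponent. In particular it is positive.
\end{itemize}

\subsection{The projection to the boundary}

\begin{lemma}\label{lem:cone}
For almost every $c$, all limits of secant directions of $K(c)$ at $c$ lie in $E^0$, and $K(c)\cap W^u(c)=\{c\}$.
\end{lemma}
\begin{proof}
Let $c=c_v$. Identify vectors with covectors and use coordinates centred at $\pi v$. The vectors with endpoint $v_+$ form the graph of $du$, where $u=-b_v$. Let $w_k\to v$ in this graph, put $\epsilon_k=|w_k-v|$, and suppose $(w_k-v)/\epsilon_k\to(a,\alpha)$. Along a subsequence, the functions
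$$
z\mapsto\epsilon_k^{-2}\big(u(\epsilon_kz)-u(0)-\epsilon_k\,du(0)\cdot z\big)
$$
converge locally in $C^1$ to a function $U$ with Lipschitz differential.

Let $(e,\beta)$ be tangent to the stable manifold of $v$. This manifold lies in the graph of $du$, so $dU(te)=t\beta$ for all $t\in\R$. Therefore
$$
U(a+te)\le\tfrac12t^2\,\beta\cdot e+t\,\beta\cdot a+C .
$$
On the other hand $u\ge u(c_{w_k}(T))-d(\cdot,c_{w_k}(T))$, with equality at $\pi w_k$. In the limit,
$$
U(a+te)\ge U(a)+t\,\alpha\cdot e+\tfrac12t^2\,J_Te\cdot e ,
$$
where $J_T$ is the coordinate Hessian of $-d(\cdot,c_v(T))$ at $\pi v$. As $T\to\infty$, the graph of $J_T$ converges to the sum of the flow direction and the stable Green space. The latter contains all perpendicular Jacobi fields that are bounded in the future \cite[Section 2]{Ebe}. So $J_Te\to\beta$. Letting $t\to\pm\infty$ in the two inequalities gives $\beta\cdot a=\alpha\cdot e$.

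Thus the secant directions of $\GG^+(c_+)$ at $c$ are symplectically orthogonal to $E^s$, and so lie in $E^0\oplus E^s$. Reversing time proves the first assertion. In particular $c$ is isolated in $K(c)\cap W^u(c)$ in the leaf topology. The backward flow contracts the leaf, so Poincar\'e recurrence gives the second assertion.
\end{proof}

\begin{lemma}\label{lem:ac}
Let $\mathcal A$ be a $\Gamma$-invariant measurable partition of $(\GG,\hat\mu)$ into unions of unstable leaves. Then $c\mapsto c_+$ maps almost every conditional measure of $\mathcal A$ to a measure absolutely continuous with respect to $\nu$.
\end{lemma}
\begin{proof}
Build a bounded fundamental domain $\mathcal F$ from finitely many small balls with generic radii, so that the $\epsilon$-neighbourhood of the boundary of $S\mathcal F$ has measure $O(\epsilon)$. Identify $SM$ with $S\mathcal F$, and regard $\mathcal A$ as a partition of this set. Define $\gamma_\tau(v)$ by $c_v(\tau)\in\gamma_\tau(v)\mathcal F$. Let $f=\phi^\tau$ be ergodic, let $\QQ$ be the partition by the values of $\gamma_\tau$, and put $\QQ_k=\bigvee_{0\le i<k}f^{-i}\QQ$. Take $\zeta$ as above.

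Typical points in one element of $\zeta$ have the same past itinerary, so their lifts to $S\mathcal F$ lie on one unstable manifold of $S\wM$. If they also have the same future itinerary, they coincide by Lemma \ref{lem:cone}. Hence $\epsilon_k=H(f^{-1}\zeta\mid\zeta\vee\QQ_k)\to0$. The partition $\vartheta=\mathcal A\vee\QQ^-$ satisfies $\vartheta\le\zeta$ and $f^{-1}\vartheta=\vartheta\vee\QQ$. Therefore
$$
nh\tau=H(f^{-n}\zeta\mid\zeta)\le H(\QQ_{n+k}\mid\vartheta)+n\epsilon_k=(n+k)H(\QQ\mid\vartheta)+n\epsilon_k .
$$
It follows that $H(\gamma_\tau\mid\mathcal A)\ge h\tau$.

Now $\gamma_\tau$ takes at most $Ce^{h\tau}$ values. By Fatou's lemma, almost every conditional measure $m$ satisfies $H_m(\gamma_\tau)\ge h\tau-C_m$ along a sequence $\tau\to\infty$. Let $N\subset\partial\wM$ be compact with $\nu(N)=0$. Put $p=m\{v\mid v_+\in N\}$ and $E_\tau=\{\gamma_\tau(v)\mid v_+\in N\}$. The shadows of the balls $B(\gamma o,R)$ with $\gamma\in E_\tau$ have bounded overlap and lie in neighbourhoods shrinking to $N$. So $\card E_\tau=o(e^{h\tau})$. The inequality
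$$
h\tau-C_m\le\log2+p\log\card E_\tau+(1-p)\log(Ce^{h\tau})
$$
forces $p=0$.
\end{proof}

\begin{corollary}\label{cor:PS}
The measure $P_*\hat\mu$ is equivalent to $\nu\times\nu$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:ac} to the partition into the sets $\GG^-(\eta)$, for $\mu$ and for its time reversal. This gives $P_*\hat\mu\ll\nu\times\nu$. Equivalence follows from the ergodicity of $\nu\times\nu$.
\end{proof}

\subsection{Non-trivial strips in dimension three}
Until the end of Section \ref{sec:analytic} we assume that
\begin{equation}\label{eq:N}
\dim M=3\quad\text{and}\quad K(c)\ne\{c\}\text{ for almost every }c .
\end{equation}
Strips are connected, so Lemma \ref{lem:cone} gives $E^0\ne0$. Hence $\dim E^u=\dim E^s=1$.

Near $c$ we parametrize $\GG^-(c_-)$ by the intersection point $(x_1,x_2)$ with a fixed small transversal disc in $\wM$. This parametrization is bi-Lipschitz, because Busemann gradients are Lipschitz. So the secant directions of $K(c)$ at $c$ stay away from the tangent of $W^u(c)$ in this plane too. By Lusin's theorem, almost all of $\GG$ is covered by countably many compact \emph{blocks} $\Lambda$ with the following property. There are coordinates $(x_1,x_2)$ and numbers $r,\theta\in(0,1)$ such that the diameter of $\Lambda$ is much smaller than $\theta r$, and for each $c\in\Lambda$:
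\begin{itemize}
\item the conclusion of Lemma \ref{lem:cone} holds;
\item the local leaf $W^u_{\rm loc}(c)$ is a graph of slope at most $\theta/4$ over a common $x_1$-interval of length $4r$ centred near $\Lambda$, and it depends continuously on $c$;
\item $K(c)\cap\overline B(c,r)$ lies in the cone $|x_2-x_2(c)|\ge\theta|x_1-x_1(c)|$.
\end{itemize}
Since $K(c)$ is a non-trivial continuum, for small $r$ it contains a continuum from $c$ to $\partial B(c,r)$ within one half of this cone. Subdividing the blocks and reversing $x_2$ if necessary, we may assume that this is always the upper half.

\begin{lemma}\label{lem:noreturn}
Two points of a block on the same unstable leaf have the same local leaf. The partition of $(\GG,\hat\mu)$ into unstable leaves is measurable.
\end{lemma}
\begin{proof}
Otherwise the local leaves of these points $c,c'$ are disjoint, say with that of $c'$ above. The upward continuum of $K(c)$ starts below $W^u_{\rm loc}(c')$ and ends above it. So it meets $W^u(c)$ in a second point, contradicting Lemma \ref{lem:cone}.

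Thus lying on the same leaf is a closed equivalence relation on each block. The leaves are classified measurably by the first block they meet and their class in that block.
\end{proof}

\begin{lemma}\label{lem:finite}
Almost every $\mu_\omega$ has finite support.
\end{lemma}
\begin{proof}
Let $c$ lie in a block and put $K=K(c)$. Define $\psi:K\to\R/\Z$ by $\psi=\pm\frac12\min(1,d(\cdot,c)/r)$, where inside $B(c,r)$ the sign is that of $x_2-x_2(c)$. By Lemma \ref{lem:strip} it has a continuous real lift vanishing at $c$, and this lift vanishes nowhere else. Its sign decomposes $K$ into closed sets $K^+(c)$ and $K^-(c)$ meeting only in $c$. They are connected because $K$ is. Near $c$ they are the parts of $K$ on the two sides of $W^u_{\rm loc}(c)$.

Since $K$ is connected, these properties determine the unordered pair $\{K^+(c),K^-(c)\}$. So $\min_\pm\mu_{P(c)}(K^\pm(c))$ is $\Gamma$-invariant, and is almost everywhere equal to a constant $a$.

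The mass $\mu_{P(c)}\{c\}$ is almost everywhere constant too, and it suffices to show that it is not zero. Suppose it is. Then $\mu_{P(c)}(K^-(c))\in\{a,1-a\}$. Choose a subset $\Lambda'$ of a block, of positive measure, on which this holds. We may also arrange that for each $c\in\Lambda'$ the local description of $K^\pm(c)$ is valid on all of $K(c)\cap\Lambda'$.

The coordinate $x_2$ is injective on $K\cap\Lambda'$. Let $c,c'\in K\cap\Lambda'$ with $x_2(c)<x_2(c')$. The connected set $K^-(c)$ misses $c'$ and contains $c\in K^-(c')$. So $K^-(c)\subset K^-(c')$, and the difference contains all points of $K\cap\Lambda'$ between $c$ and $c'$. Take a strip on which $\mu_\omega$ has no atoms and $\mu_\omega(\Lambda')>0$. Then $\mu_\omega(K^-(c))$ takes at least three values on $K\cap\Lambda'$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:grid}
There is a compact set $\Lambda\subset\GG$ with $\hat\mu(\Lambda)>0$ such that:
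\begin{enumerate}
\item $P$ is injective on $\Lambda$, and maps $\hat\mu|_\Lambda$ to a measure equivalent to the restriction of $\nu\times\nu$ to $P(\Lambda)$;
\item points of $\Lambda$ with the same backward endpoint lie on one local unstable leaf, and points with the same forward endpoint lie on one local stable leaf.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $m_\eta$ be obtained by integrating the counting measure on the support of $\mu_{(\eta,\xi)}$ against $d\nu(\xi)$. By Corollary \ref{cor:PS} and Lemma \ref{lem:finite}, $\hat\mu$ is equivalent to $\int m_\eta\,d\nu(\eta)$. By Lemmas \ref{lem:noreturn} and \ref{lem:ac}, almost every unstable leaf has positive $m_\eta$-measure. So almost every $m_\eta$ is carried by countably many unstable leaves. The same holds with time reversed.

Intersect a block with a block for the reversed flow. Pass to a subset of positive measure which consists of atoms of the measures $\mu_\omega$ and on which $P$ is injective. For each backward endpoint select, measurably, one local unstable leaf carrying positive mass of this set, and discard the rest. Then do the same for forward endpoints, and take a compact subset of positive measure.
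\end{proof}

Write $\Lambda_\eta=\{\xi\mid(\eta,\xi)\in P(\Lambda)\}$. The map $\eta\mapsto1_{\Lambda_\eta}\in L^1(\nu)$ is measurable. By separability, almost every $\eta$ satisfies
\begin{equation}\label{eq:near}
\nu\{\eta'\in V\mid\nu(\Lambda_\eta\setminus\Lambda_{\eta'})<\epsilon\}>0
\end{equation}
for all neighbourhoods $V$ of $\eta$ and all $\epsilon>0$.

\section{Analytic surfaces and a closing lemma}\label{sec:analytic}

In addition to \eqref{eq:N} we now assume that $g$ is real-analytic. Choose $\tau$ so that $f=\phi^\tau$ is ergodic and its positive exponent $\chi$ is at least $10$. Fix a small $\epsilon>0$. We write $\DD_r$ for the disc of radius $r$ about $0\in\CC$, and $\|\cdot\|_r$ for the supremum on it.

A measurable function $k\ge1$ is \emph{tempered} if $\log k(f^nx)=o(|n|)$ almost everywhere. We use two standard facts \cite{BP}. A tempered function has a majorant which changes by a factor of at most $e^{\epsilon}$ under $f^{\pm1}$. If $k\circ f\le Ck$, then $k$ is tempered and $\log k\circ f-\log k$ has integral zero.

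\subsection{Charts}

\begin{lemma}\label{lem:charts}
For almost every $x\in S\wM$ there are real-analytic coordinates $(u,s,z)\in\R\times\R\times\R^2$ on $\GG$ centred at $c_x$, measurable and $\Gamma$-equivariant in $x$, whose $u$-axis lies in $W^u(c_x)$. The transition map $f_x$ from the chart of $x$ to that of $fx$, and its inverse, are holomorphic and uniformly bounded on the polydisc of radius $2$. With $w=|s|+|z|$,
\begin{equation}\label{eq:chart}
f_x(u,s,z)=\big(\lambda_xu+O(w),\ \sigma_xs+O(w^2),\ A_xz+\Theta_x(u)s+O(w^2)\big),
\end{equation}
where $\Theta_x(0)=0$, $\|A_x^{\pm1}\|\le e^\epsilon$, and $|\lambda_x|,|\sigma_x|^{-1}\in[e^{\chi-\epsilon},e^{\chi+\epsilon}]$.
\end{lemma}
\begin{proof}
Start with Pesin charts on analytic transversals to the flow. After rescaling, the transition maps are holomorphic on a large polydisc and uniformly $C^2$-close to their linear parts. The graph transform gives holomorphic local unstable manifolds, which we straighten. The maps $\lambda^{(n)}f^{-n}$, where $\lambda^{(n)}$ is the product of the multipliers, converge on the axis to a coordinate in which the dynamics is linear.

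Now consider the derivative on the normal bundle of the axis. Pushing the $z$-plane forward from the far past gives an invariant holomorphic plane field, which we make $\{ds=0\}$. The derivative becomes block triangular. Let $A^{(n)}(u)$ be the product of the $z$-blocks along the last $n$ steps of the orbit ending at $u$. Then $A^{(n)}(0)A^{(n)}(u)^{-1}$ converges uniformly, because backward orbits approach the origin at rate $\chi-\epsilon$ while the blocks are almost isometric. Conjugating by the limit makes this block independent of $u$. The $s$-block is treated in the same way. All these changes are uniformly bounded.
\end{proof}

The local stable manifolds are holomorphic in the same way. We shrink the set $\Lambda$ of Proposition \ref{prop:grid} so that the complexified local leaves have uniform size and vary continuously on it. The measure $\mu^u$ is regarded as a measure on the real $u$-axis. For almost every $y$ on the axis, the hyperplane $\{ds=0\}$ is $E^u\oplus E^0$ by \eqref{eq:chart}. So $W^s(y)$ is a graph over $s$ near $y$.

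\subsection{A formal surface}

\begin{proposition}\label{prop:formal}
For almost every $x$ there are unique holomorphic functions $Z^x_j:\DD_1\to\CC^2$, $j\ge1$, such that for $\mu^u$-almost every $y\in(-1,1)$ and every $N$,
\begin{equation}\label{eq:formal}
z=\sum_{j\le N}Z^x_j(u)s^j+O(s^{N+1})\quad\text{along } W^s(y) \text{ at } y.
\end{equation}
For each $j$ and $r<1$, the function $1+\|Z_j^x\|_r$ is tempered.
\end{proposition}
\begin{proof}
Equation \eqref{eq:formal} determines $Z_N^x(y)$ from the lower coefficients, and $\mu^u$ has no atoms. This proves uniqueness. It also shows that the jets of surfaces so defined do not depend on the chart.

Suppose the coefficients of order less than $j$ have been found, and put $\tilde z=z-\sum_{i<j}Z^x_i(u)s^i$. Define the \emph{template} $\TT_x(y)$ by $\tilde z=\TT_x(y)s^j+O(s^{j+1})$ on $W^s(y)$. We must show that $\TT_x$ agrees almost everywhere with a holomorphic function. By \eqref{eq:chart} and independence of the chart at lower orders,
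\begin{equation}\label{eq:temp}
\TT_{fx}(u)=L_x\TT_x(u/\lambda_x)+B_{fx}(u),\qquad L_x=\sigma_x^{-j}A_x .
\end{equation}
Here $B_{fx}$ is holomorphic on $\DD_1$, with tempered norm on every smaller disc, and $\|L_x\|\le e^{2j\chi}$.

Iterate \eqref{eq:temp} $n$ times. The term coming from $k$ steps back differs on $\DD_{1/4}$ from its Taylor polynomial of degree $3j$ by at most
$$
Ce^{2j\chi k}e^{-(3j+1)(\chi-\epsilon)k}\,\|B_{f^{n-k}x}\|_{1/2}.
$$
These bounds are summable over $k\ge0$. So there is a finite measurable function $C_*$ such that
\begin{equation}\label{eq:iter}
\TT_{f^nx}(u)=L^{(n)}\TT_x(u/\lambda^{(n)})+p(u)+\Psi(u),
\end{equation}
where $p$ is a polynomial of degree at most $3j$, and $\Psi$ is holomorphic with $\|\Psi\|_{1/4}\le C_*(f^nx)$. The superscript $(n)$ denotes products along the orbit. Put $m=j(4j+4)$.

\smallskip
\emph{Step 1: approximation by neighbouring leaves.}
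Take a typical $\eta$ and let $Y=\Lambda\cap\GG^-(\eta)$. By Proposition \ref{prop:grid}, $Y$ lies on one local leaf, and $\mu^u|_Y$ corresponds to the class of $\nu|_{\Lambda_\eta}$. By \eqref{eq:near} there are $\eta_k\to\eta$, $\eta_k\ne\eta$, such that $Y_k=\{y\in Y\mid y_+\in\Lambda_{\eta_k}\}$ satisfies $\mu^u(Y\setminus Y_k)\le2^{-k}$.

Apply the maximal inequality on the line, the Borel--Cantelli lemma and the density theorem. They show that almost every $c\in Y$ has the following property: for all large $k$ it belongs to $Y_k$, and $Y_k$ carries at least half the measure of every interval about $c$ below a size independent of $k$. Let $x$ be a typical vector on such a geodesic, and work in its chart.

On a fixed disc about $0$, the local leaf through $\Lambda\cap\GG^-(\eta_k)$ is a holomorphic graph $s=s_k(u)$, $\tilde z=z_k(u)$, and $(s_k,z_k)\to0$. Moreover $(s_k(0),z_k(0))\ne0$ since $\eta_k\ne\eta$. Let $r=r_k$ be the least radius with $\|(s_k^j,z_k)\|_r=r^m$. It exists for large $k$ and tends to zero. The pair $(Q,R)=r^{-m}(s_k^j,z_k)$ satisfies
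\begin{equation}\label{eq:doubling}
\|(Q,R)\|_r=1,\qquad\|(Q,R)\|_\rho\ge(\rho/r)^m\quad(\rho\le r).
\end{equation}

Let $y\in Y_k$ with $|y|\le r/4$. By Proposition \ref{prop:grid}, the graph meets $W^s_{\rm loc}(y)$ in a point with coordinates $u'$ and $s'=s_k(u')$, where $|u'-y|\le C|s'|$. Since the derivatives of $s_k$ tend to zero, $|s'|\le2|s_k(y)|\le2r^{m/j}$. Furthermore
$$
z_k(u')=\TT_x(y)s_k(u')^j+O(|s'|^{j+1}),
$$
with $\TT_x(y)$ and the constants bounded uniformly in $y$ and $k$. Dividing by $r^m$ and using Cauchy's estimate to pass from $u'$ to $y$, we obtain
\begin{equation}\label{eq:approx}
|Q(y)\TT_x(y)-R(y)|\le Cr^{m/j-1}=Cr^{4j+3}.
\end{equation}

\smallskip
\emph{Step 2: return to unit scale.}
Let $I=(-\frac14,\frac14)$. For almost every $x'$ let $e(x')$ be the infimum of all $\delta$ such that
$$
|Q_1\cdot(\TT_{x'}-\Psi)-R_1|\le\delta
$$
on half the measure of $I$, for some $Q_1,R_1,\Psi$ of the following kind. The functions $Q_1$ and $R_1$ are polynomials of degrees at most $m^2$ and $m^2+3j$, with $\|Q_1\|_1=1$, and $\Psi$ is holomorphic with $\|\Psi\|_{1/4}\le C_*(x')$. We claim that $e=0$ almost everywhere.

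Otherwise $e\ge e_0>0$ on a set $\Omega$ of positive measure. Since $\mu^u$ has no atoms, we may also assume the following on $\Omega$, with a uniform constant $C$. The norm $\|\cdot\|_1$ of a polynomial of degree at most $m^2$ is at most $C$ times its supremum on any set carrying half the measure of $I$.

Take $x$ and $r$ as in Step 1. For small $r$, the ergodic theorem gives $n$ with $f^nx\in\Omega$ and
$$
\rho=1/|\lambda^{(n)}|\in[r^{1+2/m},r^{1+1/m}].
$$
Let $(Q_0,R_0)$ be the Taylor polynomial of degree $m^2$ of $(Q,R)(u/\lambda^{(n)})$. By \eqref{eq:doubling}, the remainder on $\DD_1$ is $O(r^m)$ and $\|(Q_0,R_0)\|_1\ge r^2/2$. By \eqref{eq:approx},
$$
|Q_0(u)\TT_x(u/\lambda^{(n)})-R_0(u)|\le Cr^{4j+3}
$$
on half the measure of $I$ in the chart of $f^nx$. As $\TT_x$ is bounded at the points concerned, the choice of $\Omega$ gives $\|R_0\|_1\le C(\|Q_0\|_1+r^{4j+3})$. Hence $\|Q_0\|_1\ge r^2/C$.

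Now apply $L^{(n)}$, whose norm is at most $r^{-4j}$, use \eqref{eq:iter}, and divide by $\|Q_0\|_1$. This yields $e(f^nx)\le Cr$, a contradiction for small $r$.

\smallskip
\emph{Step 3: conclusion.}
Along a sequence realizing $e(x')=0$ the polynomials $R_1$ stay bounded, again because $\mu^u$ has no atoms. Montel's theorem then shows that $\TT_{x'}$ agrees with a meromorphic function on a set of positive measure. Consider density points of this set which are not poles, and pass to their own charts. We find a set of $x$ of positive measure for which $\TT_x$ agrees with a holomorphic germ $Z^x_j$ on a set of density one at $0$. By \eqref{eq:temp} and ergodicity, this holds for almost every $x$.

The germs are unique, so they satisfy \eqref{eq:temp}. Their radii of convergence, truncated at $1$, satisfy $\rho(fx)\ge\min(1,2\rho(x))$. By recurrence they equal $1$. The relative measure of $\{\TT_{f^nx}\ne Z_j^{f^nx}\}$ in $(-1,1)$ tends to zero as $n\to\infty$, so by recurrence it vanishes. Finally, add a slowly varying majorant of $1+\|B_x\|_r$ to $\|Z_j^x\|_r$. By \eqref{eq:temp} the sum grows by at most a bounded factor under $f$, so it is tempered.
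\end{proof}

\subsection{Convergence}

\begin{proposition}\label{prop:conv}
For almost every $x$, the series $\sum_jZ_j^x(u)s^j$ converges near the origin.
\end{proposition}
\begin{proof}
Replace $z$ by $z-Z_1^x(u)s$, and shrink the charts by a slowly varying factor. Lemma \ref{lem:charts} remains valid with a slightly larger $\epsilon$, and now $Z_1=0$ and $\Theta=0$. Fix $N\ge2$. All constants below are independent of $N$. Put
\begin{gather*}
\varphi_x(u)=\max_{2\le j\le N}\frac{\log^+|Z_j^x(u)|}{j-1},\qquad \ell_r(x)=\sup_{\DD_r}\varphi_x,\\
a_x(y)=\inf\{t\ge2\mid\varphi_x(u)\le t\text{ for }|u-y|\le e^{-t}\},\qquad a(x)=a_x(0),
\end{gather*}
where $|y|\le\frac12$. The function $\varphi_x$ is subharmonic, and $a(x)$ is non-decreasing in $N$. We must show that it stays bounded.

For small $\kappa$, the surface $z=\sum_{j\le N}Z_j^x(u)s^j$ has slope $O(\kappa)$ over the bidisc of radius $\kappa e^{-a_x(y)}$ about $(y,0)$. After a change of chart it is a graph of slope at most one over a comparable bidisc, with the prescribed $N$-jet along the axis. By Cauchy's estimates, \emph{a change of chart alters $a_x(y)$ by an amount bounded in terms of the transition map alone}.

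\smallskip
\emph{Step 1: for each $\delta>0$ there are $r,C_2>0$ such that}
\begin{equation}\label{eq:tight}
\mu\{\ell_r-a\le C_2\}\ge1-\delta\quad\text{for all }N .
\end{equation}
The observation above, applied to $f_x$, gives $\ell_{1/2}(fx)\le\ell_{1/4}(x)+C$. Hence $e^{\ell_{1/2}}$ is tempered and
$$
\int(\ell_{1/2}-\ell_{1/4})\,d\mu\le C .
$$
By the Riesz representation and Harnack's inequality, for $|y|\le\frac18$,
$$
\ell_{1/2}(x)-\varphi_x(y)\le C\big(\ell_{1/2}(x)-\ell_{1/4}(x)\big)\Big(1+\int\log\frac1{|y-u|}\,d\varrho(u)\Big),
$$
where $\varrho$ is a probability measure on $\DD_{1/4}$. Since $\mu^u$ has positive pointwise dimension, it has bounded logarithmic potential after removing a set of arbitrarily small measure.

Choose $x$ according to $\mu$. Then choose $y$ on its unstable manifold according to the normalized restriction of $\mu^u$ to $(-\frac18,\frac18)$. The preceding estimates show that $\ell_{1/2}(x)-\varphi_x(y)$ is bounded in probability, uniformly in $N$. Changing to the chart of $y$ gives
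$$
a(y)\ge\varphi_x(y)-C(x,y),\qquad \ell_r(y)\le\ell_{1/2}(x)+C(x,y)\quad\text{for }r\le r(x,y).
$$
The law of $y$ is equivalent to $\mu$ and does not depend on $N$. This proves \eqref{eq:tight}.

\smallskip
\emph{Step 2: there is $C_1$ such that, for each $r\le\frac12$ and all $n\ge n_0(r)$,}
\begin{equation}\label{eq:grow}
a(x)\ge C_1n\quad\Longrightarrow\quad\ell_r(f^nx)\ge a(x)+n .
\end{equation}
Let $t=\max(\ell_r(f^nx),C_1n)$ and $\rho=e^{-t}/2$. In the chart of $f^nx$, the polynomial surface over $|u|<r$, $|s|<\rho$ satisfies $|z|\le|s|$. The transition to the chart of $x$ is holomorphic and bounded for $|u|\le1$, $w\le e^{-Cn}$. On our surface it therefore has the form
$$
\big(u/\lambda^{(n)}+O(e^{Cn}\rho),\ s/\sigma^{(n)}+O(e^{2Cn}\rho^2),\ (A^{(n)})^{-1}z+O(e^{2Cn}\rho^2)\big).
$$
If $C_1$ is large and $n\ge n_0(r)$, the first two errors are negligible compared with $r/|\lambda^{(n)}|$ and $\rho/|\sigma^{(n)}|$. The image then contains a holomorphic graph over the bidisc with half these radii, on which $|z|\le2e^{\epsilon n}\rho\le e^{n-t}$. Both radii of this bidisc exceed $e^{n-t}$. Cauchy's estimates give $a(x)\le t-n$, and \eqref{eq:grow} follows.

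\smallskip
\emph{Step 3.} Put $\theta=1/(10C_1)$ and $\Omega=\{\ell_r-a\le C_2\}$. By \eqref{eq:tight} and the maximal ergodic theorem, outside a set of measure $\delta/\theta$ we have
$$
\card\{1\le i\le n\mid f^ix\notin\Omega\}\le\theta n\quad\text{for all }n .
$$
Suppose that such a point has $a(x)\ge C_3$, where $C_3$ is large in terms of $C_1$, $C_2$ and $n_0(r)$. We show that
\begin{equation}\label{eq:escape}
a(f^kx)\ge C_3+k/2
\end{equation}
for infinitely many $k$. It holds for $k=0$. Assume it for some $k$, and put $l=(C_3+k/2)/C_1$. Since $k+l\le3C_1l$, there is $n\in[l/2,l]$ with $f^{k+n}x\in\Omega$. By \eqref{eq:grow},
$$
a(f^{k+n}x)\ge a(f^kx)+n-C_2\ge C_3+(k+n)/2 .
$$
This proves the claim. But $a\le\ell_{1/2}+2$, so \eqref{eq:escape} contradicts temperedness. Therefore $\mu\{a\ge C_3\}\le\delta/\theta$ for every $N$. Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The closing lemma}

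\begin{proposition}\label{prop:closing}
Almost all of $S\wM$ is covered by countably many compact sets $\Omega$ with the following property. For each $\epsilon'>0$ there is $\delta>0$ such that, if $n\ge1$ and the vectors $x$ and $\gamma^{-1}f^nx$ lie in $\Omega$ within distance $\delta$, then $\gamma$ preserves a geodesic with a tangent vector within $\epsilon'$ of $x$.
\end{proposition}
\begin{proof}
For typical $c\in\Lambda$, Proposition \ref{prop:conv} gives a real-analytic surface $\SSS\subset\GG$ through $c$. By \eqref{eq:formal} and the identity theorem, it contains a piece of $W^s_{\rm loc}(y)$ of uniform size for almost every $y\in\Lambda\cap\GG^-(c_-)$ near $c$. Proposition \ref{prop:grid} and \eqref{eq:near} give $\hat\mu(\SSS)>0$. So $\Gamma\SSS$ has full measure.

A set of positive measure accumulates at almost each of its points along both $W^u$ and $W^s$, because the conditional measures have no atoms. Hence analytic curves have measure zero. Two analytic surfaces with different germs at a point meet near it in an analytic set of dimension at most one. So for almost every $c$, all translates of $\SSS$ through $c$ have the same germ $\SSS(c)$. This germ is $\Gamma$-equivariant and tangent to $E^u\oplus E^s$.

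In the chart of $x$, the germ $\SSS(c_x)$ is a graph over $(u,s)$. Let $\rho(x)\le1$ be the largest radius over which it is holomorphic with slope at most one. Then $\rho(fx)\ge\rho(x)/C$, so $1/\rho$ is tempered. Shrink the charts by a slowly varying factor. The surfaces are now graphs over the unit bidisc, and the restrictions of the maps $f_x$ to them are uniformly $C^1$-close to $(\lambda_xu,\sigma_xs)$.

Let $\Omega$ be a compact set on which the charts and the graphs vary continuously, and on which all germs $\SSS(c_x)$ belong to one translate of $\SSS$. Countably many such sets cover almost everything. Suppose $x$ and $x'=\gamma^{-1}f^nx$ are close points of $\Omega$. The transition from the chart of $x'$ to that of $x$ is close to the identity. By the identity theorem it maps the one graph into the other over a slightly smaller bidisc.

In the chart of $x$, the map $\gamma^{-1}$ is this transition composed with $f_{f^{n-1}x}\circ\dots\circ f_x$. We thus have a cyclic sequence of uniformly hyperbolic maps of the plane. All of them fix the origin except the last, which moves it by an amount tending to zero with $\delta$. By the shadowing argument of \cite{Kat}, their composition has a fixed point near the origin.
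\end{proof}

\section{The uniqueness of the measure of maximal entropy}

\subsection{Proof of Theorem \ref{thm:A}}
Suppose that $\mu_1\ne\mu_2$ are ergodic MMEs with $\mu_i(\EE)>0$, so that $\mu_i(\EE)=1$. Take $G_i$ and $A_i$ from Lemma \ref{lem:section}, and let $o$ be the centre of the disc $D_1$. By Proposition \ref{prop:connect} there are $\alpha,\beta\in\Gamma$ with $G_1\prec\alpha G_2$ and $G_2\prec\beta G_1$.

The two measures are carried by disjoint invariant sets. So there are compact sets $N_i\subset\EE$ with $\mu_i(N_i)>0.9$ such that the sets $\phi^{[-2,2]}N_i$ have disjoint neighbourhoods $U_i$. By Lemma \ref{lem:gate}(3), after slightly shrinking the sets $N_i$ there is $T$ with the following property. Let $c$ be a segment whose endpoints are within distance $1$ of $c_w(0)$ and $c_w(l)$. If $T\le t\le l-T$ and $\phi^tw$ projects into $N_i$, then $\dot c(t)$ projects into $U_i$.

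Shrink $A_i$, keeping positive transverse measure, so that for some $l_0$ and all $l\ge l_0$ the orbit of each vector of $A_i$ spends time at least $0.8\,l$ in $N_i$ during each of $[-l,0]$ and $[0,l]$. The conclusions of Lemma \ref{lem:section} still hold.

For $\gamma_i\in S(A_i)$ put $\gamma=\gamma_1\alpha\gamma_2\beta$. Then
$$
G_1\prec\gamma_1G_1\prec\gamma_1\alpha G_2\prec\gamma_1\alpha\gamma_2G_2\prec\gamma G_1 .
$$
So $\gamma$ belongs to $S=\{\gamma\mid G_1\prec\gamma G_1\}$, and the segment $c=[o,\gamma o]$ passes through the discs of these gates in order. Its part between the first two discs has endpoints within distance $1$ of those of an orbit segment from $A_1$ to $\gamma_1A_1$. Its part between the third and fourth discs is related in the same way to $A_2$.

Suppose also $\gamma=\gamma_1'\alpha\gamma_2'\beta$ with $\gamma_i'\in S(A_i)$ and $l=|\gamma_1'|-|\gamma_1|\ge0$. Consider $\dot c$ during the time interval $[\,|\gamma_1|,|\gamma_1'|\,]$. By the second factorization it spends time at least $0.8\,l-C$ in $U_1$. By the first it spends time at least $0.8\,l-C$ in $U_2$. Hence $l$ is bounded independently of $\gamma$. Since $\gamma_1o$ and $\gamma_1'o$ lie near $c$, the map $(\gamma_1,\gamma_2)\mapsto\gamma$ has bounded multiplicity.

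Lemmas \ref{lem:lower} and \ref{lem:upper} now give, for $s$ near $h$,
$$
\frac{1}{C(s-h)^2}\le\mathcal P_{S(A_1)}(s)\,\mathcal P_{S(A_2)}(s)\le C'\,\mathcal P_S(s)\le\frac{C''}{s-h}.
$$
This is impossible as $s\downarrow h$, which proves the first assertion.

An MME exists, and almost all of its ergodic components are MMEs. Under \eqref{eq:gap} every ergodic MME gives positive, hence full, measure to $\EE$. The second assertion follows. \qed

\subsection{Proof of Theorem \ref{thm:B}}
It suffices to show that any two ergodic MMEs $\mu_1,\mu_2$ coincide. By Corollary \ref{cor:PS}, the measures $P_*\hat\mu_1$ and $P_*\hat\mu_2$ are both equivalent to $\nu\times\nu$. So we can define a probability measure $m$ on
$$
\{(v,w)\in S\wM\times S\wM\mid c_w\in K(c_v),\ b_{-v}(\pi w)=0\}/\Gamma
$$
as follows: choose $v$ according to $\mu_1$, and then $c_w$ according to $(\mu_2)_{P(c_v)}$. This measure is invariant under the diagonal flow. Its second marginal is invariant and absolutely continuous with respect to $\mu_2$, so it equals $\mu_2$. It remains to show that $v=w$ almost surely.

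By the ergodicity of $\nu\times\nu$, either almost all strips are trivial or almost all are non-trivial. In the first case we are done. In the second case \eqref{eq:N} holds for both measures, and we apply Proposition \ref{prop:closing} to both with a common $\tau$.

By Poincar\'e recurrence, for $m$-almost every $(v,w)$ there are $n_k\to\infty$ and $\gamma_k\in\Gamma$ with
$$
\gamma_k^{-1}(f^{n_k}v,f^{n_k}w)\to(v,w)
$$
inside a product of two of the sets of Proposition \ref{prop:closing}. For large $k$ we have $\gamma_k\ne1$. By that proposition and Lemma \ref{lem:axis}, the unique geodesic preserved by $\gamma_k$ has tangent vectors tending to $v$ and tangent vectors tending to $w$. Their footpoints stay at bounded distance along this geodesic, since it is minimizing. So $v$ and $w$ lie on the same geodesic, and $b_{-v}(\pi w)=0$ gives $v=w$. \qed

\end{document}
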